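\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\def\Alb{\mathop{\rm Alb}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\gr{\mathop{\rm gr}\nolimits}
\def\cO{{\mathscr O}}
\def\cA{{\mathscr A}}
\def\cE{{\mathscr E}}
\def\cG{{\mathscr G}}
\def\cH{{\mathscr H}}
\def\cQ{{\mathscr Q}}
\def\cS{{\mathscr S}}
\def\Q{{\mathbb Q}}
\def\V{{\mathbb V}}
\def\LL{{\mathbb L}}
\def\tX{{\widetilde X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{Irregular varieties with $h^0(K_X+L)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a variety of maximal Albanese dimension with a big line bundle $L$ such that $h^0(K_X+L)=1$ is birational to a principally polarized abelian variety, and that $P_2\geq 2$ for every variety of general type with an \'etale cover of maximal Albanese dimension.
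\end{abstract}

\maketitle

A large fundamental group forces adjoint line bundles to have sections. Koll\'ar proved that if a smooth projective variety $X$ has generically large algebraic fundamental group, then $h^0(X,K_X+L)\geq 1$ for every big line bundle $L$. When $X$ is of general type, he obtained $P_2(X)\geq 1$ and $P_4(X)\geq 2$ for the {\em plurigenera} $P_m(X):=h^0(X,\omega_X^m)$ (\cite{K1}, \cite{K2}). This leaves the problem of deciding when the lower bound $1$ is attained.

The answer is known when $X$ has maximal Albanese dimension and $L=K_X$. Confirming a conjecture of Koll\'ar, Chen and Hacon showed that a variety of maximal Albanese dimension with $P_2(X)=1$ is birational to an abelian variety (\cite{CH1}, \cite{CH2}). For an arbitrary variety with $P_1(X)=P_2(X)=1$, Jiang showed that the Albanese morphism is surjective with connected fibers (\cite{J}; see also \cite{PPS}). These proofs multiply twisted canonical forms, which is not possible for a line bundle $L$ that has no sections.

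For such an $L$, the closest result is due to Hacon (\cite{H}): a sheaf of rank one on an abelian variety which has the cohomology of a principal polarization is a principal polarization. He also observed that sheaves with this cohomology exist in every rank. So the cohomology of the direct image of $K_X+L$ does not bound the degree of the Albanese morphism. We show that this degree is nevertheless $1$ (Theorem \ref{main} and Corollary \ref{cor}).

\medskip\noindent{\bf Theorem } {\em
Let $(X,\Delta)$ be a projective klt pair and let $D$ be a Cartier divisor such that $D-(K_X+\Delta)$ is nef and big. If $h^0(X,D)=1$, the Albanese morphism of $X$ is surjective with connected fibers.

A smooth projective variety of maximal Albanese dimension with a big line bundle $L$ such that $h^0(X,K_X+L)=1$ is birational to a principally polarized abelian variety.}
\medskip

The proof bounds the branch divisor of a finite cover from below by a Clifford type inequality, and from above by the integrality of an endomorphism of an abelian variety.

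The theorem of Chen and Hacon does not descend to \'etale quotients, which may have no holomorphic $1$-forms, since $P_2$ gets divided by the degree of the cover. Our second result treats them (Theorem \ref{quot} and Corollary \ref{solv}).

\medskip\noindent{\bf Theorem } {\em
Let $X$ be a smooth projective variety of general type and positive dimension. If a finite \'etale cover of $X$ has maximal Albanese dimension, then $P_2(X)\geq 2$.}
\medskip

Thus $P_4$ can be replaced with $P_2$ in Koll\'ar's inequality when $\pi_1(X)$ is virtually solvable. We do not settle the case of an arbitrary generically large fundamental group.

All varieties are defined over $\mathbb C$.

\section{Preliminaries}

We denote by $m_A$ the multiplication by $m$ on an abelian variety $A$. For a rational N\'eron--Severi class $\lambda$ on $A$, we set $\chi(\lambda)=\lambda^{\dim A}/(\dim A)!$. We identify $\lambda$ with its Hermitian form, that is, with the analytic representation of $\varphi_\lambda\in\Hom(A,\widehat A)\otimes\Q$.

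\subsection{M-regular sheaves}
For a coherent sheaf $F$ on $A$, let $V^i(F)$ be the set of $P\in\Pic^0(A)$ such that $H^i(A,F\otimes P)\neq 0$. The sheaf $F$ is {\em GV} (resp. {\em M-regular}, resp. {\em IT$_0$}) if, for all $i>0$, this set has codimension $\geq i$ (resp. has codimension $>i$, resp. is empty). If $F$ is GV, then $\chi(F)=h^0(F\otimes P)$ for $P$ general.

\begin{lemm}\label{cgg}
Let $F$ be an M-regular sheaf on $A$.
\begin{itemize}
\item[\rm (1)] If $G$ is a nonzero quotient of $F$, then $h^0(G\otimes P)\geq 1$ for all $P\in\Pic^0(A)$.
\item[\rm (2)] If $F'\subset F$ is GV and $\chi(F')=\chi(F)$, then $F'=F$.
\item[\rm (3)] If $g:K\to A$ is a nonconstant morphism from an abelian variety, then $\Hom(g^*F,Q)=0$ for all $Q\in\Pic^0(K)$.
\end{itemize}
\end{lemm}

\begin{proof}
By \cite{PP}, Proposition 2.13, the evaluation map
$$\bigoplus_{P\in U}H^0(F\otimes P)\otimes P^{-1}\to F$$
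is surjective for every nonempty open subset $U\subset\Pic^0(A)$. Hence the open set where $h^0(G\otimes P)=0$ is empty, which is (1). For (2), take $U$ on which $H^0(F'\otimes P)=H^0(F\otimes P)$. For (3), take $U=\{P\mid g^*P^{-1}\not\simeq Q\}$.
\end{proof}

The next lemma uses the covering trick of Pardini (\cite{Pa}), in the manner of Barja's Clifford--Severi inequality (\cite{Ba}).

\begin{lemm}\label{cliff}
Let $F$ be a torsion-free M-regular sheaf of rank $r>0$ on an abelian variety $B$ of dimension $b>0$, and let $\lambda$ be an ample rational class. Then
$$\frac{c_1(F)\cdot\lambda^{b-1}}{\lambda^b}\geq r\,\big(r\chi(\lambda)\big)^{-1/b}.$$
\end{lemm}

\begin{proof}
Both sides are homogeneous of degree $-1$ in $\lambda$, so we may assume that $\lambda$ is very ample. Set $\mu(E)=c_1(E)\cdot\lambda^{b-1}/(\rank(E)\lambda^b)$. Let $G$ be the last quotient of the Harder--Narasimhan filtration of $F$. It is semistable, of rank $s\leq r$, and $\mu(G)\leq\mu(F)$.

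The Le Potier--Simpson estimate (\cite{HL}, Theorem 3.3.1) gives a constant $C$, depending only on $B$, $\lambda$ and $s$, such that
$$h^0(E)\leq s\,\chi(\lambda)\max\{\mu(E)+C,0\}^b$$
for every slope semistable torsion-free sheaf $E$ of rank $s$. The sheaf $m_B^*G$ is semistable (\cite{HL}, Lemma 3.2.2), of slope $m^2\mu(G)$. By Lemma \ref{cgg}(1),
$$h^0(m_B^*G)=\sum_{P^m\simeq\cO_B}h^0(G\otimes P)\geq m^{2b}.$$
Letting $m$ go to infinity, we get $\mu(G)>0$ and $s\chi(\lambda)\mu(G)^b\geq 1$. Hence $\mu(F)\geq(r\chi(\lambda))^{-1/b}$.
\end{proof}

\subsection{Sheaves with one section}
The following facts come from \cite{Mu} (see also \cite{H}, Remark 2.4).

\begin{prop}\label{mukai}
Let $W$ be an IT$_0$ sheaf on $A$ with $\chi(W)=1$, whose support is not contained in a translate of a proper abelian subvariety.
\begin{itemize}
\item[\rm (1)] There is an ample line bundle $M$ on $\widehat A$ such that $W$ is locally free of rank $\chi(M)$, and $\lambda:=c_1(W)/\rank(W)$ satisfies $\varphi_\lambda=\varphi_M^{-1}$. In particular, $\chi(\lambda)=1/\rank(W)$.
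\item[\rm (2)] Let $p:A\to B$ be a quotient with connected kernel. Then {\rm (1)} holds for $p_*W$, with the line bundle $M_B=\widehat p^{\,*}M$ and a class $\lambda_B$. If $\gamma$ is a rational class on $B$ and $\lambda-p^*\gamma$ is ample, then $\lambda_B-\gamma$ is ample.
\end{itemize}
\end{prop}

\begin{proof}
The Fourier--Mukai transform of $W$ is a line bundle $M^{-1}$, whose own transform is $(-1_A)^*W$, placed in degree $\dim A$. The transform of a degenerate line bundle is supported on a translate of a proper abelian subvariety. So $M^{-1}$ is nondegenerate of index $\dim A$, and $M$ is ample. By \cite{Mu}, Proposition 3.11, $\varphi_M^*W$ is a sum of $\chi(M)$ line bundles algebraically equivalent to $M$. Thus $\varphi_M^*\lambda=c_1(M)$, and (1) follows.

The transform of $Rp_*W$ is $\widehat p^{\,*}M^{-1}$, which gives the first part of (2). As Hermitian forms, $\lambda_B=(p\lambda^{-1}\widehat p\,)^{-1}$, that is,
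$$\lambda_B(w,w)=\min\{\lambda(v,v)\mid p(v)=w\}.$$
This implies the last assertion.
\end{proof}

\subsection{Finite covers and adjoint divisors}
Let $a:Y\to A$ be a finite surjective morphism from a normal variety, with ramification divisor $R_Y$. We set
$$\beta(Y)=-\frac{c_1(a_*\cO_Y)}{\deg a}=\frac{a_*R_Y}{2\deg a}.$$
If $a$ factors through a second such cover $Y_1\to A$, the class $\beta(Y)-\beta(Y_1)$ is effective, hence nef.

An {\em adjoint divisor} on a smooth projective variety $X$ is a divisor $D=K_X+\lceil N\rceil$, where $N$ is a nef and big $\Q$-divisor whose fractional part has simple normal crossing support. By Kawamata--Viehweg vanishing, for any $f:X\to A$, the higher direct images of $\cO_X(D)$ vanish and $f_*\cO_X(D)$ is IT$_0$.

We need a lower bound for the slope of this sheaf. Weak positivity is used for a similar purpose in \cite{CJT}.

\begin{prop}\label{pos}
Let $D$ be an adjoint divisor on $X$. Assume that the Albanese morphism $f:X\to A$ is surjective, with Stein factorization $X\to Y\to A$, and that $W=f_*\cO_X(D)$ is nonzero. Then $c_1(W)/\rank(W)-\beta(Y)$ is ample.
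\end{prop}

\begin{proof}
We first prove the following statement, for any surjective morphism $f:X\to A$.
\begin{itemize}
\item[$(\dag)$] If a line bundle $L$ has a singular metric $h$ with semipositive curvature and trivial multiplier ideal, and $W=f_*(\omega_X\otimes L)\neq 0$, then $c_1(W)/\rank(W)-\beta(Y)$ is nef.
\end{itemize}
Take smooth modifications $\nu:X'\to X$ and $Y'\to Y$ with a morphism $g:X'\to Y'$. Let $\pi:Y'\to A$ be the induced morphism, of degree $d$, and set
$$\cE=g_*\big(\omega_{X'/Y'}\otimes\nu^*L\otimes\mathscr J(\nu^*h)\big).$$
Then $W=\pi_*(\omega_{Y'}\otimes\cE)$. The torsion-free sheaf $\cE$ has a semipositively curved singular metric, so $c_1(\cE)$ is pseudo-effective (\cite{PT}; \cite{HPS}, Theorem 21.1 and Proposition 25.1). Let $\rho$ be its rank. Higher direct images by $\pi$ are supported in codimension $\geq 2$, hence Grothendieck--Riemann--Roch gives
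$$c_1(W)=\pi_*c_1(\cE)+\frac{\rho}{2}\,\pi_*K_{Y'}=\pi_*c_1(\cE)+\rho d\,\beta(Y).$$
Since $\rank(W)=\rho d$ and pseudo-effective classes on $A$ are nef, $(\dag)$ holds.

Now let $L=\cO_X(\lceil N\rceil)$. Since $N$ is nef and big, $\lceil N\rceil$ is the sum of a klt boundary and an ample $\Q$-divisor. Fix an ample line bundle $H$ on $A$ and an invariant form $\theta\in c_1(H)$. Then $L$ has a metric with trivial multiplier ideal and curvature $\geq\varepsilon f^*\theta$, for some $\varepsilon>0$. Make the base change by $m_A$, with $m^2\varepsilon\geq 1$. The resulting variety is connected, since $f$ is the Albanese morphism. Applying $(\dag)$ to the pull-back of $L$ twisted by $H^{-1}$, we find that
$$m^2\big(c_1(W)/\rank(W)-\beta(Y)\big)-c_1(H)$$
is nef.
\end{proof}

We will also use the decomposition theorem of Chen and Jiang (\cite{CJ}; \cite{PPS}, Theorem A).

\begin{theo}[Chen--Jiang]\label{CJ}
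Let $\pi:Y'\to A$ be a generically finite morphism from a smooth projective variety. Then
$$\pi_*\omega_{Y'}\simeq\bigoplus_i p_i^*F_i\otimes Q_i,$$
where $p_i:A\to B_i$ is a quotient with connected kernel, $F_i$ is a nonzero M-regular sheaf on $B_i$, and $Q_i\in\Pic^0(A)$ is torsion.
\end{theo}

\subsection{Logarithmic forms}\label{hodge}
This subsection is used only in \S\ref{s2}. Let $X$ be a smooth projective variety of dimension $n$, with a morphism $a:X\to A$. Let $D$ be a reduced simple normal crossing divisor on $X$, with complement $j:U\hookrightarrow X$. A {\em stratum} of codimension $k$ is a component of an intersection of $k$ components of $D$; the stratum of codimension $0$ is $X$. Consider the mixed Hodge module
$$M(D)=\cH^0(a\circ j)_*\Q^H_U[n]$$
on $A$. Its {\em constituents} are the simple summands of $\gr^WM(D)$. We denote by $\cS(\cdot)$ the step $F_{-n}$ of the Hodge filtration of the underlying right $\mathscr D$-module. Saito's theory (\cite{Sa}) gives the following.
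\begin{itemize}
\item[(H1)] The functor $\cS$ is exact, and $\cS(M(D))=a_*\omega_X(D)$.
\item[(H2)] The module $\gr^W_{n+k}M(D)$ is isomorphic to a direct summand of
$$\bigoplus_T\cH^0a_*\Q^H_T[n-k](-k),$$
where $T$ runs over the strata of codimension $k$. The value of $\cS$ on the term indexed by $T$ is $a_*\omega_T$. If there are no strata of codimension $>k$, then $\gr^W_{n+k}M(D)$ is the image of the residue morphism from $M(D)$ to this sum.
\end{itemize}
In particular, the support of a constituent $N$ of weight $n+k$ has dimension $\leq n-k$. If equality holds, $N$ is the intersection complex of a local system $\LL$ with finite monodromy, and $\cS(N)=\LL\otimes\omega$ over the open subset of the support where the support and $N$ are smooth.

The structure theorem of Pareschi, Popa and Schnell (\cite{PPS}, Theorem D and its proof) gives the following.
\begin{itemize}
\item[(H3)] For each constituent $N$, there is an abelian subvariety $K(N)\subset A$, with quotient $q:A\to A/K(N)$, such that
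$$N\otimes\mathbb C\simeq\bigoplus_l q^{-1}N_l\otimes L_l.$$
Here the $L_l$ are local systems of rank one and finite order, and the $N_l$ are simple complex Hodge modules with positive topological Euler characteristic. Accordingly, $\cS(N)\simeq\bigoplus_lq^*G_l\otimes L_l$, with $G_l$ M-regular.
\end{itemize}
The quotient $q$ does not depend on $l$, because the simple perverse summands of $N\otimes\mathbb C$ are Galois conjugate and $K(N)$ is the neutral component of their stabilizer.

By (H1) and (H3), $a_*\omega_X(D)$ is an iterated extension of the GV-sheaves $\cS(N)$. Lemma \ref{cgg}(1) then gives the next statement.

\begin{lemm}\label{crit}
The sheaf $a_*\omega_X(D)$ is GV. If $M(D)$ has a constituent $N$ with $\cS(N)\neq 0$ and $K(N)=0$, then $\chi(a_*\omega_X(D))>0$.
\end{lemm}

\section{Varieties with an \'etale cover of maximal Albanese dimension}\label{s2}

In this section, we prove the second theorem of the introduction.

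\begin{theo}\label{quot}
Let $X$ be a smooth projective variety of general type and dimension $n>0$. If a finite \'etale cover of $X$ has maximal Albanese dimension, then $P_2(X)\geq 2$.
\end{theo}

Choose a Galois \'etale cover $\tX\to X$, with group $\Gamma$, whose Albanese morphism $a:\tX\to A$ is generically finite onto its image. The group $\Gamma$ acts on $A$ by affine automorphisms. It acts freely on every $\Gamma$-equivariant smooth modification of $\tX$, and we pass to such modifications without changing notation.

We have $P_2(\tX)=|\Gamma|P_2(X)$ by a theorem of Koll\'ar (\cite{Laz}, Theorem 11.2.23). A $\Gamma$-invariant divisor $D$ descends to $\tX/\Gamma$, so $|\Gamma|$ divides $\chi(\omega_{\tX}(D))$. It is therefore enough to find a $\Gamma$-invariant divisor $D$ such that
\begin{equation}\label{goal}
0<\chi(\omega_{\tX}(D))<P_2(\tX).
\end{equation}
The choice $D=0$ does not always work, since $\chi(\omega_{\tX})$ can vanish (\cite{EL}).

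The morphism $a$ factors through the canonical model of $\tX$ (\cite{BCHM}), which has rational singularities. Kawamata--Viehweg vanishing on this model shows that $a_*\omega_{\tX}^2$ is IT$_0$. Its Euler characteristic is then $P_2(\tX)$.

We now construct a first candidate for $D$. Let $K_0$ be the neutral component of the stabilizer of $a(\tX)$, let $q_0:A\to A_0=A/K_0$ be the quotient, and set $Z_0=a(\tX)/K_0$. Take an equivariant resolution $Z'$ of $Z_0$. We may assume that $f:\tX\to Z'$ is a morphism. Let $\tau$ be a translation invariant form on $A$ which restricts to a nonzero holomorphic form of top degree on $K_0$. The wedge product with $a^*\tau$ is a nonzero map $f^*\omega_{Z'}\to\omega_{\tX}$. Its divisor $R$ is effective and $\Gamma$-invariant.

Let $H$ be the pull-back to $\tX$ of a sufficiently ample $\Gamma$-invariant divisor on $A_0$. Then $R+H$ is big. Choose $m$ such that $|m(R+H)|$ is birational. After a modification, its moving part is base point free, and its fixed part $F$ is such that $R+F$ has simple normal crossing support. Set
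$$G=R-\frac1mF,\qquad D=\lceil\delta G\rceil\quad\text{for }0<\delta\ll1.$$
The divisor $D$ is reduced and $\Gamma$-invariant, and $D\leq R$. The $\Q$-divisor $G+H$ is nef and big. So $G$ is $a$-nef, and $R^ia_*\omega_{\tX}(D)=0$ for $i>0$.

\begin{prop}\label{nonsurj}
If $a$ is not surjective, $D$ satisfies {\rm (\ref{goal})}.
\end{prop}

\begin{proof}
The restriction of $G$ to a general fiber of $f$ is nef and big. Hence $q_{0*}(a_*\omega_{\tX}(D)\otimes P)$ has positive rank on $Z_0$ for all $P\in\Pic^0(A)$. By (H1), there is a constituent $N$ such that $q_{0*}(\cS(N)\otimes P)$ has positive rank on $Z_0$ for a Zariski dense set of $P$. The support of $N$ then dominates $Z_0$. Since $Z_0$ has finite stabilizer, $K(N)\subset K_0$. By (H3), the direct image above vanishes unless $P|_{K(N)}$ belongs to a fixed finite set. Thus $K(N)=0$, and $\chi(\omega_{\tX}(D))>0$ by Lemma \ref{crit}.

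The subvariety $Z_0\subsetneq A_0$ generates $A_0$, so $h^0(\omega_{Z'})\geq 2$ (\cite{U}, \S10). We get two linearly independent sections $s_1$ and $s_2$ of $\omega_{\tX}(-D)$. For $P$ general, each of them gives an injection
$$H^0(\omega_{\tX}(D)\otimes a^*P)\to H^0(\omega_{\tX}^2\otimes a^*P)$$
between spaces of dimensions $\chi(\omega_{\tX}(D))$ and $P_2(\tX)$. If these dimensions were equal, multiplication by $s_1/s_2$ would preserve a nonzero finite-dimensional space of sections, and $s_1/s_2$ would be constant.
\end{proof}

From now on, $a$ is surjective. Then $H=0$, the divisor $R$ is the divisor of the $n$-form $\sigma=a^*\tau$, and $a_*\omega_{\tX}(D)$ is IT$_0$.

Since $\tX$ is of general type, the local system $a_*\Q$, defined on a dense open subset of $A$, does not extend to $A$. So some constituent $N$ with support $A$ satisfies $K:=K(N)\neq A$. Let $p:A\to B=A/K$ be the quotient.

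We make a base change by $m_A$ which trivializes the local systems $L_l$ of (H3). The new variety is again a connected Galois \'etale cover of $X$, since it corresponds to a characteristic subgroup of $\pi_1(\tX)$, and the new morphism $a$ is equivariant for the enlarged group $\Gamma$. We construct $D$ on this cover; we will no longer use that $a$ is the Albanese morphism.

There is now a simple rational local system $\V$, on a dense open subset of $B$, such that $p^*\V$ is a summand of $a_*\Q$ and the intersection complex of $\V$ has positive Euler characteristic. It has the following property.
\begin{itemize}
\item[$(*)$] For $m\geq1$ and for a nonzero abelian subvariety $B'\subset B$, the restriction of $m_B^*\V$ to a general coset of $B'$ has no nonzero monodromy invariants.
\end{itemize}
Indeed, these invariants would form a local subsystem pulled back from $B/B'$, whose intersection complex has Euler characteristic zero. But the simple summands of $m_B^*\V$ are translates of one another, so they all have positive Euler characteristic.

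\begin{lemm}\label{chain}
For some $k\geq 0$, the module $M(D)$ has a constituent $N_k$ of weight $n+k$ such that $K(N_k)=0$, and whose support $S_k$ has dimension $n-k$ and dominates $B$.
\end{lemm}

\begin{proof}
We consider constituents $N_k$ of weight $n+k$, whose support $S_k$ has dimension $n-k$ and dominates $B$, and whose local system $\LL_k$ is a summand of $p^*\V|_{S_k}$. The intersection complex of $p^*\V$ is one, with $k=0$. Take one with $k$ maximal, and assume that $K':=K(N_k)$ is nonzero.

\medskip\noindent{\bf Claim 1:} $K'\subset K$.

On a general coset of $K'$ in $S_k$, the local system $\LL_k$ is a sum of characters of finite order of $\pi_1(K')$. The images of these cosets are general cosets of $p(K')$. The map $K'\to p(K')$ is a fibration followed by an isogeny. Hence, for $m$ sufficiently divisible, $m_B^*\V$ has nonzero invariants on a general coset of $p(K')$. By $(*)$, $p(K')=0$.
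\medskip

Let $M'$ be the quotient of $M(D)$ by the inverse image in $W_{n+k}M(D)$ of a complement of $N_k$ in $\gr^W_{n+k}M(D)$. Then $N_k\subset M'$ and, by (H2), the support of $M'/N_k$ has dimension $<n-k$. The surjection $a_*\omega_{\tX}(D)\to\cS(M')$ therefore induces a generically surjective rational map
$$u:a_*\omega_{\tX}(D)|_{S_k}\dashrightarrow\cS(N_k).$$
Let $S^\circ\subset S_k$ be the open subset where $S_k$ and $N_k$ are smooth. It is $K'$-invariant, and $\cS(N_k)$ is locally free on it.

\medskip\noindent{\bf Claim 2:} $u$ has a pole along a prime divisor $S_{k+1}\subset S_k$ which is not $K'$-invariant.

Otherwise, $u$ is regular in a neighborhood of a general coset of $K'$ in $S^\circ$, and is nonzero on this coset. By (H3), the restriction of $\cS(N_k)$ to the coset is a sum of elements of $\Pic^0(K')$. Since $a_*\omega_{\tX}(D)$ is IT$_0$, this contradicts Lemma \ref{cgg}(3).
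\medskip

The divisor $S_{k+1}$ dominates $S_k/K'$. So it meets $S^\circ$ and, by Claim 1, it dominates $B$. Restrict to a small Zariski neighborhood of its generic point. There, $M'$ is supported on the smooth variety $S_k$ and coincides with $N_k$ on the open subset $\iota:S_k\smallsetminus S_{k+1}\hookrightarrow S_k$. We get a morphism of mixed Hodge modules $M'\to\iota_*\iota^*N_k$. By Claim 2, its image is not contained in $N_k$.

The quotient $\iota_*\iota^*N_k/N_k$ is pure of weight $n+k+1$, with support $S_{k+1}$ and local system $\LL_k|_{S_{k+1}}$. Hence $M(D)$ has a constituent of weight $n+k+1$, with support $S_{k+1}$, whose local system is a summand of $p^*\V|_{S_{k+1}}$. This contradicts the maximality of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
By Proposition \ref{nonsurj}, we may assume that $a$ is surjective. Take $k$ and $N_k$ as in Lemma \ref{chain}. Let $\Sigma\subset A$ be the union of those images of strata of $D$ which have dimension $<n-k$. It is $\Gamma$-invariant.

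Take an equivariant log resolution $\nu$ of the ideal $\mathscr I_\Sigma\cdot\cO_{\tX}$ and of $R+F$, which is an isomorphism outside $a^{-1}(\Sigma)$. Let $\cO(-E)$ be the inverse image of $\mathscr I_\Sigma$. For $0<\delta\ll\varepsilon\ll1$, the divisor
$$\lceil\delta\nu^*G-\varepsilon E\rceil$$
is the sum of the components of the strict transform of $D$ which are not contained in $E$. We replace $\tX$ with this model and $D$ with this divisor. The following properties hold.
\begin{itemize}
\item $D$ is reduced and $\Gamma$-invariant, and $\sigma$ vanishes along $D$.
\item $R^ia_*\omega_{\tX}(D)=0$ for $i>0$, since $\delta\nu^*G-\varepsilon E$ is $a$-nef.
\item The image of every stratum of $D$ has dimension $\geq n-k$, since no stratum is contained in $E$.
\item $N_k$ is still a constituent of $M(D)$, since nothing has changed over $A\smallsetminus\Sigma$.
\end{itemize}
As $\cS(N_k)\neq0$, Lemma \ref{crit} gives $\chi(\omega_{\tX}(D))>0$. Multiplication by $\sigma$ embeds the GV-sheaf $a_*\omega_{\tX}(D)$ into $a_*\omega_{\tX}^2$. If (\ref{goal}) fails, Lemma \ref{cgg}(2) gives
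\begin{equation}\label{eq}
\sigma\cdot a_*\omega_{\tX}(D)=a_*\omega_{\tX}^2.
\end{equation}
We show that this is impossible.

Let $\tX\to Z\to B$ be the Stein factorization of $p\circ a$. The local system $\V$ is a summand of the direct image of $\Q_Z$ and does not extend to $B$. By purity, $Z\to B$ is ramified along a divisor. Choose an affine open subset $B^\circ\subset B$ which meets the image of this divisor and over which $Z$ is smooth. Let $\sigma_B$ be the pull-back to $Z$ of a nonzero form of top degree on $B$. There is a rational function $\phi$ on $Z$ such that, over $B^\circ$, the form $\phi\sigma_B$ is regular but $\phi$ has a pole.

Let $D_h$ be the sum of the components of $D$ which dominate $B$. Over $B^\circ$, the form $\phi\sigma$ is regular on $\tX$. It vanishes along $D_h$, because $\phi$ is a unit at the generic points of $D_h$. So (\ref{eq}) implies
\begin{equation}\label{incl}
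\phi\cdot a_*\omega_{\tX}(D_h)\subset a_*\omega_{\tX}(D)\quad\text{over }p^{-1}(B^\circ).
\end{equation}

There are no strata of codimension $>k$, and those of codimension $k$ are generically finite onto their images. Let $T_1,\dots,T_s$ be those among them which dominate $B$. They are also strata of $D_h$. Let $I$ be the sum over $i$ of the parts of $\cH^0a_*\Q^H_{T_i}[n-k](-k)$ with strict support $a(T_i)$. It is semisimple, the supports of its simple summands dominate $B$, and $\cS(I)=\bigoplus_ia_*\omega_{T_i}$.

Consider the morphisms $M(D_h)\to M(D)\to I$, where the second one is the residue. The images of $M(D_h)$ and $M(D)$ in $I$ agree over a dense open subset of $B$, hence they are equal. By (H2), this image contains $N_k$. By (H1), the sheaves $a_*\omega_{\tX}(D_h)$ and $a_*\omega_{\tX}(D)$ therefore have the same nonzero image $\cQ$ in $\bigoplus_ia_*\omega_{T_i}$.

Taking residues in (\ref{incl}), we get $\phi\cQ\subset\cQ$ over $p^{-1}(B^\circ)$. Choose $i$ such that the projection of $\cQ$ to $a_*\omega_{T_i}$ is nonzero. This projection is coherent and stable under $\phi|_{T_i}$. So $\phi|_{T_i}$ is integral over $\cO_A$ on $p^{-1}(B^\circ)$, hence is regular on $T_i$ over $B^\circ$. Since $T_i\to Z$ is surjective, $\phi$ has no pole over $B^\circ$. This contradiction proves (\ref{goal}) and the theorem.
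\end{proof}

\begin{coro}\label{solv}
Let $X$ be a smooth projective variety of general type and positive dimension. If $\pi_1(X)$ is generically large and virtually solvable, then $P_2(X)\geq2$.
\end{coro}

\begin{proof}
Solvable K\"ahler groups are virtually nilpotent (\cite{De}), so some finite \'etale cover $X'$ has nilpotent fundamental group. The fundamental group of a component of a general fiber of the Albanese morphism of $X'$ then has finite image in $\pi_1(X')$ (\cite{Ca}). Since $\pi_1(X')$ is generically large, these fibers are finite, and Theorem \ref{quot} applies.
\end{proof}

\section{Varieties with $h^0(K_X+L)=1$}

We now prove the first theorem of the introduction. A klt variety has rational singularities, so its Albanese map is a morphism.

\begin{theo}\label{main}
Let $(X,\Delta)$ be a projective klt pair and let $D$ be a Cartier divisor such that $D-(K_X+\Delta)$ is nef and big. If $h^0(X,D)=1$, the Albanese morphism $f:X\to A$ is surjective with connected fibers.
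\end{theo}

\begin{proof}
Let $\nu:X'\to X$ be a log resolution. The adjoint divisor
$$K_{X'}+\lceil\nu^*(D-K_X-\Delta)\rceil$$
is the sum of $\nu^*D$ and an effective exceptional divisor. So we may assume that $X$ is smooth and that $D$ is an adjoint divisor. We may also assume $\dim A>0$.

The sheaf $W=f_*\cO_X(D)$ is IT$_0$ with $\chi(W)=1$. Its support is $f(X)$, which generates $A$. By Proposition \ref{mukai}, $W$ is locally free, hence $f$ is surjective. Set $\lambda=c_1(W)/\rank(W)$. Let $a:Y\to A$ be the finite part of the Stein factorization of $f$, and suppose $\deg a>1$.

Apply Theorem \ref{CJ} to a resolution of $Y$, and set $\cG_i=p_i^*F_i\otimes Q_i$. The sheaves $F_i$ are torsion-free, of ranks $r_i>0$. Duality gives an isomorphism of reflexive sheaves
\begin{equation}\label{dec}
f_*\cO_X=a_*\cO_Y\simeq\bigoplus_i\cG_i^\vee.
\end{equation}
If $B_i\neq0$, then $H^0(\cG_i^\vee)=0$ by Lemma \ref{cgg}(3). If $B_i=0$, then $f^*Q_i$ has a nonzero section, so $Q_i$ is trivial because $f$ is the Albanese morphism. Since $h^0(\cO_X)=1$, exactly one index, say $i=0$, has $B_i=0$, and $\cG_0^\vee=\cO_A\cdot1$.

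Among the other quotients $p_i$, choose one, $p:A\to B$, whose target has minimal dimension $b>0$. Set $K=\Ker(p)$ and
$$I=\{i\neq0\mid K\subset\Ker(p_i)\}.$$
This set is not empty. By minimality, we may identify $p_i$ with $p$ for $i\in I$. Set
$$\cA=\cO_A\oplus\bigoplus_{i\in I}\cG_i^\vee,\qquad e=1+\sum_{i\in I}r_i,\qquad c=\sum_{i\in I}c_1(F_i).$$

\medskip\noindent{\bf Claim 1:} $\cA$ is a subalgebra of $a_*\cO_Y$.

Let $j\notin I\cup\{0\}$. The component $\cA\otimes\cA\to\cG_j^\vee$ of the multiplication corresponds to a map $\cG_j\to(\cA\otimes\cA)^\vee$. Along a general coset of $K$, the sheaf $\cA$ is locally free and restricts to a sum of elements of $\Pic^0(K)$. Since $p_j$ is not constant on this coset, the map vanishes there by Lemma \ref{cgg}(3). Its target is torsion-free, so it is zero. This proves Claim 1.
\medskip

The subalgebra $\cA$ is saturated in $a_*\cO_Y$. Hence $Y_1=\mathrm{Spec}(\cA)$ is a normal intermediate cover, of degree $e$ over $A$, and $\beta(Y_1)=p^*c/e$. Let $M_B$ and $\lambda_B$ be attached to $p_*W$ as in Proposition \ref{mukai}, and set
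$$t=\frac{c\cdot\lambda_B^{b-1}}{\lambda_B^b}.$$

\medskip\noindent{\bf Claim 2:} $t\leq e-1$.

By Proposition \ref{pos}, $\lambda-\beta(Y)$ is ample, hence so is $\lambda-\beta(Y_1)$. By Proposition \ref{mukai}(2), $e\lambda_B-c$ is ample. The classes $c$ and $c_1(M_B)$ are integral, so
$$v=e_B-\varphi_{M_B}\circ\varphi_c$$
is an endomorphism of $B$. Its analytic representation is $\lambda_B^{-1}(e\lambda_B-c)$, whose eigenvalues $x_1,\dots,x_b$ are real and positive. Their sum is $b(e-t)$, and $(x_1\cdots x_b)^2=\deg v\geq1$. The inequality of arithmetic and geometric means gives $e-t\geq1$. This proves Claim 2.
\medskip

Set $g=p\circ f:X\to B$. Let $X_y$ be a general fiber of $g$, let $d_0$ be the number of its connected components, and set
$$w=\rank(p_*W)=h^0(X_y,D)=\chi(X_y,D).$$
Since $h^0(X,D)>0$, we have $w\geq d_0$.

\medskip\noindent{\bf Claim 3:} $w=d_0=1$, and $r_i=1$ for all $i\in I$.

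Let $i\in I$. By (\ref{dec}), $F_i^\vee$ is a direct summand of $g_*f^*Q_i$. The latter sheaf has rank at most $d_0$, since $Q_i$ is torsion. So $r_i\leq d_0\leq w$. As $\chi(\lambda_B)=1/w$, Lemma \ref{cliff} gives
$$t\geq\sum_{i\in I}r_i\Big(\frac{w}{r_i}\Big)^{1/b}\geq\sum_{i\in I}r_i=e-1.$$
By Claim 2, equality holds throughout. Hence $r_i=d_0=w$ for all $i\in I$.

We now push (\ref{dec}) forward to $B$. For $j\notin I\cup\{0\}$, we have $p_*\cG_j^\vee=0$ by Lemma \ref{cgg}(3). For $i\in I$, the sheaf $p_*\cG_i^\vee$ has rank $r_i=d_0$ if $Q_i|_K$ is trivial, and is zero otherwise. Therefore $d_0=\rank(g_*\cO_X)\equiv1\pmod{d_0}$, and $d_0=1$. This proves Claim 3.
\medskip

Fix $i\in I$. By Claim 3, $g$ has connected fibers and $g_*f^*Q_i=F_i^\vee$ is a line bundle. Let $C\subset B$ be a general complete intersection curve of very ample divisors with class proportional to $\lambda_B$; if $b=1$, take $C=B$. Then $X_C=g^{-1}(C)$ is smooth, and $g_C:X_C\to C$ has connected fibers. Set $Q=f^*Q_i|_{X_C}$. Direct images commute with restriction to general hyperplane sections, so Lemma \ref{cliff} gives
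\begin{equation}\label{neg}
\deg(g_{C*}Q)=-c_1(F_i)\cdot C<0.
\end{equation}

The line bundle $Q$ is numerically trivial, and it is trivial on the general fiber of $g_C$. So $Q\simeq\cO_{X_C}(V)$ for a divisor $V$ supported on fibers. By Zariski's lemma, $V=\sum_yt_y\,g_C^*y$ with $t_y\in\Q$. Each $V_y=t_y\,g_C^*y$ is an integral divisor. The class of a fiber has square zero, so Riemann--Roch gives
$$\chi(X_C,D+V_y)-\chi(X_C,D)=t_yw=t_y.$$
Thus all $t_y$ are integers, and $Q$ is the pull-back of a line bundle on $C$, necessarily of degree $0$. This contradicts (\ref{neg}). Hence $\deg a=1$.
\end{proof}

\begin{coro}\label{cor}
Let $X$ be a smooth projective variety of maximal Albanese dimension and let $L$ be a big line bundle with $h^0(X,K_X+L)=1$. Then the Albanese morphism $f$ of $X$ is birational and $\Alb(X)$ has a principal polarization. If $L$ is also nef, $f_*(\omega_X\otimes L)$ is a line bundle which defines such a polarization.

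In particular, if $X$ has maximal Albanese dimension and $\kappa(X)>0$, then $h^0(X,K_X+L)\geq2$ for every big line bundle $L$.
\end{coro}

\begin{proof}
Choose a smooth modification $\nu:X'\to X$ and an effective $\Q$-divisor $E$ with simple normal crossing support such that $\nu^*L-E$ is nef and big. If $L$ is nef, take $X'=X$ and $E=0$. Then $D=K_{X'}+\nu^*L-\lfloor E\rfloor$ is an adjoint divisor. Its direct image $W$ on $\Alb(X)$ is IT$_0$, and it is nonzero since $f$ is generically finite. Hence
$$1\leq h^0(X',D)\leq h^0(X,K_X+L).$$
If the right-hand side is $1$, Theorem \ref{main}, applied to the pair $(X',E-\lfloor E\rfloor)$, shows that $f$ is birational. By Proposition \ref{mukai}, $W$ is then an ample line bundle with $\chi(W)=1$.
\end{proof}

\begin{exam}\upshape
Every bundle $W$ as in Proposition \ref{mukai} occurs in Theorem \ref{main}. Let $r$ be its rank, let $f:X=\mathbb P(W)\to A$ be the associated projective bundle, and let $D$ be the tautological divisor. The class $D-f^*\lambda$ is nef, because $\varphi_M^*W$ is a sum of algebraically equivalent line bundles. It is also $f$-ample, so
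$$D-K_X\equiv(r+1)(D-f^*\lambda)+f^*\lambda$$
is ample. Moreover, $f_*\cO_X(D)=W$ and $h^0(X,D)=1$.
\end{exam}

\begin{rema}\upshape
The value $2$ in Corollary \ref{cor} is attained by a line bundle of degree $1$ on a curve of genus $2$. Also, ``big'' cannot be replaced with ``nef''. Let $C\to E$ be a double cover of an elliptic curve branched at two points, and let $X$ be the quotient of $C\times E$ by $\mathbb Z/2$, acting on $C$ by the covering involution and on $E$ by a nontrivial translation. Then $X$ has maximal Albanese dimension, $\kappa(X)=1$, and $h^0(X,K_X)=1$.
\end{rema}

\begin{thebibliography}{BCHM}

\bibitem[Ba]{Ba} M. A. Barja, Generalized Clifford--Severi inequality and the volume of irregular varieties, {\em Duke Math. J.} {\bf 164} (2015).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, {\em J. Amer. Math. Soc.} {\bf 23} (2010).

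\bibitem[Ca]{Ca} F. Campana, Remarques sur les groupes de K\"ahler nilpotents, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 28} (1995).

\bibitem[CH1]{CH1} J. A. Chen, C. D. Hacon, Characterization of abelian varieties, {\em Invent. Math.} {\bf 143} (2001).

\bibitem[CH2]{CH2} J. A. Chen, C. D. Hacon, On algebraic fiber spaces over varieties of maximal Albanese dimension, {\em Duke Math. J.} {\bf 111} (2002).

\bibitem[CJ]{CJ} J. A. Chen, Z. Jiang, Positivity in varieties of maximal Albanese dimension, {\em J. Reine Angew. Math.} {\bf 736} (2018).

\bibitem[CJT]{CJT} J. A. Chen, Z. Jiang, Z. Tian, Irregular varieties with geometric genus one, theta divisors, and fake tori, arXiv:1604.07503.

\bibitem[De]{De} T. Delzant, L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes, {\em Math. Ann.} {\bf 348} (2010).

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, Singularities of theta divisors and the birational geometry of irregular varieties, {\em J. Amer. Math. Soc.} {\bf 10} (1997).

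\bibitem[H]{H} C. D. Hacon, Fourier transforms, generic vanishing theorems and polarizations of abelian varieties, {\em Math. Z.} {\bf 235} (2000).

\bibitem[HPS]{HPS} C. D. Hacon, M. Popa, C. Schnell, Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun, {\em Contemp. Math.} {\bf 712} (2018).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[J]{J} Z. Jiang, An effective version of a theorem of Kawamata on the Albanese map, {\em Commun. Contemp. Math.} {\bf 13} (2011).

\bibitem[K1]{K1} J. Koll\'ar, Shafarevich maps and plurigenera of algebraic varieties, {\em Invent. Math.} {\bf 113} (1993).

\bibitem[K2]{K2} J. Koll\'ar, {\em Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[L]{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry II}, Springer, 2004.

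\bibitem[Mu]{Mu} S. Mukai, Duality between $D(X)$ and $D(\widehat X)$ with its application to Picard sheaves, {\em Nagoya Math. J.} {\bf 81} (1981).

\bibitem[Pa]{Pa} R. Pardini, The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension, {\em Invent. Math.} {\bf 159} (2005).

\bibitem[PP]{PP} G. Pareschi, M. Popa, Regularity on abelian varieties I, {\em J. Amer. Math. Soc.} {\bf 16} (2003).

\bibitem[PPS]{PPS} G. Pareschi, M. Popa, C. Schnell, Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds, {\em Geom. Topol.} {\bf 21} (2017).

\bibitem[PT]{PT} M. P\u aun, S. Takayama, Positivity of twisted relative pluricanonical bundles and their direct images, {\em J. Algebraic Geom.} {\bf 27} (2018).

\bibitem[Sa]{Sa} M. Saito, Mixed Hodge modules, {\em Publ. Res. Inst. Math. Sci.} {\bf 26} (1990).

\bibitem[U]{U} K. Ueno, {\em Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

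\end{thebibliography}

\end{document}
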